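\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\title[A short proof of vanishing for pl-contractions]
{A short proof of the vanishing theorem for threefold pl-contractions in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14F17, 14G17, 13A35.}
\keywords{pl-contractions, vanishing theorems, Frobenius trace, positive characteristic.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
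\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We give a short proof of Bernasconi's Kawamata--Viehweg vanishing theorem for pl-contractions of threefolds in characteristic $p>5$. Earlier proofs obtain a restriction sequence for divisorial sheaves from inversion of $F$-adjunction, a depth theorem and a computation on a log resolution. We replace these three steps by a formula that lifts sections with the Frobenius trace. Besides standard foundations, the proof then uses only theorems about surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the cohomology of the contractions of the Minimal Model Program is controlled by Kawamata--Viehweg vanishing. In characteristic $p$ this control can be lost already on klt del Pezzo surfaces, for example when $p=5$ (see \cite{ABL22}). Bernasconi recovered it for pl-contractions of threefolds when $p>5$. This note gives a simpler proof of his theorem.

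\begin{thm}[{\cite[Theorem 1.1]{Ber20}, see Section \ref{s-kvv}}]\label{t-main}
Let $\pi\colon X\to Y$ be a projective contraction of normal quasi-projective varieties over a perfect field of characteristic $p>5$, where $(X,\Delta)$ is a $\Q$-factorial dlt pair of dimension three. Fix a prime component $S$ of $\lfloor\Delta\rfloor$, a $\Q$-divisor $B$ with $S\leq B\leq\Delta$, and a Weil divisor $L$. Assume that
\begin{enumerate}
\item $-S$ is $\pi$-nef;
\item $L-(K_X+B)$ is $\pi$-ample;
\item $-(K_X+\Delta)$ is $\pi$-ample, or $\dim\pi(S)\geq1$.
\end{enumerate}
Then for every $i>0$ the sheaf $R^i\pi_*\MO_X(L)$ vanishes near $\pi(S)$.
\end{thm}

The original statement assumes the first alternative in (3) and $\dim Y\geq 1$. The form above can also be deduced from \cite{BK23}.

The theorem is proved by filtering $\MO_X(L)$ by the sheaves $\MO_X(L-nS)$ and applying vanishing theorems on the surface $S$ to the graded pieces. The main issue is to know what these pieces are, since neither $L$ nor $S$ need be Cartier. One needs $S$ to be normal, and one needs the exact sequence
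\begin{equation}\label{e-ses}
0\to\MO_X(D-S)\to\MO_X(D)\to\MO_S(\lfloor D|_S\rfloor)\to0
\end{equation}
for Weil divisors $D$ whose support does not contain $S$. Hacon and Witaszek \cite[Sections 2 and 3]{HW19} establish this in four steps.
\begin{enumerate}
\item[(a)] The normalisation of $S$, with its different, is strongly $F$-regular (\cite{Har98, HX15}).
\item[(b)] By Das's inversion of $F$-adjunction \cite{Das15}, $S$ is normal and $X$ is strongly $F$-regular along $S$.
\item[(c)] By the depth theorem of Patakfalvi and Schwede \cite{PS14}, divisorial sheaves are $S_3$ along $S$. Hence $\MO_X(D)/\MO_X(D-S)$ is reflexive on $S$.
\item[(d)] This reflexive sheaf is identified on a log resolution, using relative Kawamata--Viehweg vanishing over points of codimension two.
\end{enumerate}
Starting from \eqref{e-ses}, the proof in \cite{Ber20} splits into cases according to $\dim Y$. It uses the semiample fibration of $-S$ and a second vanishing theorem, for contractions with one-dimensional fibres (\cite{DH16, Ber21}). The simplest earlier proof we know is that of Bernasconi and Koll\'ar \cite[Section 2.1]{BK23}, who replace the case analysis by the theorem on formal functions. Their argument keeps (d) and takes the $S_3$ property as a hypothesis. That property must then be supplied by (a)--(c), or by Cohen--Macaulayness results that rest on the threefold MMP.

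Our contribution is to pass directly from (a) to \eqref{e-ses}, without (b), (c) or (d). The idea is as follows. Locally, $D$ and $K_X+S$ generate a finite group of divisor classes. So a single function $c\neq0$ on $S$ multiplies every section on the normalisation of $S$, for every one of these classes, into a section that lifts to $X$. By (a), some multiple $cu$ has trace $1$ under a power $F^e$ of Frobenius. To lift a section $g$, we lift $cug^{p^e}$ and take its trace on $X$. The normality of $S$ is the case $D=0$. This is Proposition \ref{p-lift}, which holds in every dimension and every positive characteristic. We then conclude with formal functions, as in \cite{BK23}.

Lifting along compatible trace maps is the basic device of Schwede's $F$-adjunction \cite{Sch09}, and it underlies the proofs of normality in \cite[Proposition 4.1]{HX15} and \cite{Das15}. The use of a multiplier $c$ independent of $e$ comes from tight closure theory. A related result of Polstra, Simpson and Tucker \cite[Section 3]{PST23} gives the surjectivity in \eqref{e-ses} for divisors of $p$-power index, assuming that $(X,S)$ is $F$-pure and that $S$ is $S_2$ and Gorenstein in codimension one.

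We quote the same results on surfaces as the earlier proofs (Theorems \ref{t-hara} and \ref{t-surf}), and we do not simplify them. In particular we use the vanishing theorem of \cite{ABL22} for log del Pezzo surfaces; Remark \ref{r-product} explains why some such input is unavoidable. The proof of Theorem \ref{t-main} uses no resolution, MMP or base point free theorem for threefolds, and no information on the depth or the $F$-singularities of $X$.

In Section \ref{s-app} we recall how Theorem \ref{t-main} gives the vanishing of $R^if_*\MO_X$ for log Fano contractions (\cite[Theorem 1.2]{Ber20}). We also recover the depth statement in (c) as a consequence of \eqref{e-ses}.

\section{Preliminaries}

\subsection{Notation}

We work over a perfect field $k$ of characteristic $p>0$. Varieties are integral, and a \emph{contraction} is a proper morphism $\pi\colon X\to Y$ with $\pi_*\MO_X=\MO_Y$. Boundaries are $\Q$-divisors, and singularities of pairs are defined as in \cite{Kol13}.

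Divisorial sheaves are regarded as subsheaves of the function field. For a $\Q$-divisor $G$ on a normal variety $V$ we write $\{G\}=G-\lfloor G\rfloor$ and
\[
H^0(V,G)=\{g\in k(V)^\times : \dv(g)+G\geq0\}\cup\{0\}=H^0(V,\MO_V(\lfloor G\rfloor)).
\]
Note that $H^0(V,G)\cdot H^0(V,G')\subset H^0(V,G+G')$.

\subsection{Adjunction}\label{ss-adj}

Let $X$ be a normal variety and $S\subset X$ a prime divisor such that $K_X+S$ is $\Q$-Cartier. Let $\nu\colon T\to S$ be the normalisation. We denote by $\MO_{X,S}$ the local ring at the generic point of $S$, and by $\bar h\in k(T)$ the residue class of $h\in\MO_{X,S}$.

Call a $\Q$-divisor $D$ on $X$ \emph{admissible} if it is $\Q$-Cartier and $S\not\subset\Supp D$. Its pull-back $D|_T$ is then a well-defined $\Q$-divisor, which is effective if $D$ is. Every $\Q$-Cartier Weil divisor is linearly equivalent to an admissible one. We have $\dv(h)|_T=\dv(\bar h)$ for $h\in\MO_{X,S}^\times$. Hence, for an admissible Weil divisor $D$, the map $h\mapsto\bar h$ gives an exact sequence
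\begin{equation}\label{e-left}
0\to\MO_X(D-S)\to\MO_X(D)\to\nu_*\MO_T(\lfloor D|_T\rfloor).
\end{equation}

Fix a rational form $\omega$ of top degree on $X$ with a pole of order exactly one along $S$, and put
\[
\omega_T=\Res_S\omega,\qquad K_X=\dv(\omega),\qquad K_T=\dv(\omega_T),\qquad N=K_X+S.
\]
Then $N$ is admissible, and the \emph{different} $\Theta=\Diff_T(0)$ is the effective $\Q$-divisor defined by the equality
\begin{equation}\label{e-diff}
N|_T=K_T+\Theta
\end{equation}
(see \cite[Section 4.1]{Kol13}). We need two standard facts about it.

\begin{proposition}[{\cite[3.35, 3.36 and 4.8]{Kol13}}]\label{p-adj}
Let $\Delta'\geq0$ be an admissible $\Q$-divisor with $\lfloor\Delta'\rfloor=0$ such that $(X,S+\Delta')$ is plt.
\begin{enumerate}
\item The pair $(T,\Theta+\Delta'|_T)$ is klt.
\item For each prime divisor $P\subset T$ there is an integer $m\geq1$ such that $P$ has coefficient $1-\frac1m$ in $\Theta$, and has coefficient in $\frac1m\Z$ in $D|_T$ for every admissible Weil divisor $D$.
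\end{enumerate}
\end{proposition}

Here (1) is the easy direction of adjunction. Part (2) concerns the two-dimensional local ring of $X$ at the generic point of $\nu(P)$, and $m$ is the determinant of its dual graph. It follows from (2) that
\begin{equation}\label{e-frac}
\{D|_T\}\leq\Theta\quad\text{for every admissible Weil divisor }D.
\end{equation}

\subsection{The Frobenius trace}

We keep the notation of Subsection \ref{ss-adj}. Let $C$ be the Cartier operator on rational forms of top degree, that is, the trace of Frobenius (see \cite[Section 1.3]{BrK05}). Let $q=p^e$, let $x_1,\dots,x_d$ be any $p$-basis of $k(X)$, and put $\eta=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$. Then
\begin{equation}\label{e-cartier}
C^e\Big(\sum_a f_a^q\,x^a\,\eta\Big)=f_0\,\eta\qquad(f_a\in k(X)),
\end{equation}
where $a$ runs through $\{0,\dots,q-1\}^d$. Define $\Phi_e\colon k(X)\to k(X)$ and $\Psi_e\colon k(T)\to k(T)$ by
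\[
C^e(h\omega)=\Phi_e(h)\,\omega,\qquad C^e(g\omega_T)=\Psi_e(g)\,\omega_T.
\]
These maps are additive, and $\Psi_e(g^qv)=g\Psi_e(v)$ for $g,v\in k(T)$. The next lemma is well known; we include the verification.

\begin{lem}\label{l-trace}
Let $D$ be an admissible Weil divisor and let $h\in H^0(X,qD+(1-q)N)$. Then $\Phi_e(h)\in H^0(X,D)$ and $\overline{\Phi_e(h)}=\Psi_e(\bar h)$.
\end{lem}

\begin{proof}
Let $P\subset X$ be a prime divisor and $R=\MO_{X,P}$. Take for $x_1$ a uniformiser of $R$, and for $x_2,\dots,x_d$ lifts of a $p$-basis of $k(P)$. The monomials $x^a$ form a basis of $R$ over $R^q$. The forms with at most a simple pole along $P$ are those in $R\eta$, and their residues are obtained by dropping $dx_1/x_1$ and reducing modulo $x_1$. So \eqref{e-cartier} shows that $C^e$ preserves $R\eta$ and commutes with $\Res_P$. In particular it preserves the kernel of $\Res_P$, which consists of the forms regular along $P$. Taking $P=S$ gives the second assertion.

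Let $b$ and $s\in\{0,1\}$ be the coefficients of $P$ in $D-N$ and in $S$. The hypothesis on $h$ says that $\ord_P(x_1^{qb}h\omega)\geq-s$. Applying $C^e$, we get $\ord_P(x_1^b\Phi_e(h)\omega)\geq-s$. As this holds for every $P$, we have $\Phi_e(h)\in H^0(X,D)$.
\end{proof}

We use strong $F$-regularity in its dual form (see \cite[Definition 2.6 and Proposition 2.10]{HX15}). It is a local property, and for $T$ affine the pair $(T,\Theta)$ is \emph{strongly $F$-regular} if and only if for every nonzero $c\in H^0(T,\MO_T)$ there are $e>0$ and $u$ with
\begin{equation}\label{e-sfr}
u\in H^0\big(T,(1-p^e)(K_T+\Theta)\big),\qquad\Psi_e(cu)=1.
\end{equation}

\subsection{Surfaces}

The assumption $p>5$ enters the proof only through the following two theorems. Recall that the surface underlying a klt pair is $\Q$-factorial (see e.g.\ \cite[Section 2.1]{ABL22}), so the pair stays klt if we replace its boundary by a smaller effective one.

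\begin{thm}[{\cite{Har98}, \cite[Theorem 3.1]{HX15}}]\label{t-hara}
If $p>5$, a klt surface pair over $k$ whose boundary has coefficients in $\{1-\frac1m : m\in\Z_{>0}\}$ is strongly $F$-regular.
\end{thm}

The references assume $k=\bar k$. The perfect case follows by base change; see also \cite[Theorem 5.1]{DW22}.

\begin{thm}\label{t-surf}
Let $(T,\Gamma)$ be a klt surface pair over $k$, and let $\rho\colon T\to Y$ be a projective morphism to a quasi-projective variety. Let $G$ be a Weil divisor such that $G-(K_T+\Gamma)$ is $\rho$-ample. Then $R^i\rho_*\MO_T(G)=0$ for $i>0$ in each of the following cases:
\begin{enumerate}
\item $\dim\rho(T)\geq1$ \textup{(\cite[Theorem 3.3]{Tan18})};
\item $\rho(T)$ is a point, $p>5$, and there is a klt pair $(T,\Gamma')$ with $-(K_T+\Gamma')$ ample \textup{(\cite[Theorem 1.1]{ABL22})}.
\end{enumerate}
\end{thm}

\section{Vanishing for pl-contractions}\label{s-kvv}

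We first lift local sections from $T$ to $X$. Here $\dim X$ and $p$ are arbitrary, and Cartier indices may be divisible by $p$.

\begin{proposition}\label{p-lift}
In the setting of Subsection \ref{ss-adj}, assume that $(T,\Theta)$ is strongly $F$-regular. Then $S$ is normal, and \eqref{e-ses} is exact for every admissible Weil divisor $D$.
\end{proposition}

\begin{proof}
It is enough to show that the last map in \eqref{e-left} is surjective, since for $D=0$ this gives $\MO_S=\nu_*\MO_T$. The question is local, so we may assume that $X$ is affine and that $rD$ and $rN$ are principal for some $r>0$. For $E\in\Z D+\Z N$ put
\[
M_E=\coker\big(H^0(X,E)\to H^0(T,E|_T)\big).
\]
This is a finitely generated $H^0(S,\MO_S)$-module. It is torsion, because at the generic point of $S$ the map is the surjection $\MO_{X,S}\to k(T)$. If $E'=E+\dv(f)$ also lies in $\Z D+\Z N$, then $f\in\MO_{X,S}^\times$, and multiplication by $\bar f$ induces $M_{E'}\simeq M_E$. So there are at most $r^2$ modules $M_E$ up to isomorphism, and one nonzero $c\in H^0(S,\MO_S)$ annihilates all of them.

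For this $c$ choose $e$ and $u$ as in \eqref{e-sfr}, and put $q=p^e$ and $E=qD+(1-q)N$. Let $g\in H^0(T,D|_T)$. By \eqref{e-diff} we have $ug^q\in H^0(T,E|_T)$. Since $cM_E=0$, there is $h\in H^0(X,E)$ with $\bar h=cug^q$. By Lemma \ref{l-trace}, $\Phi_e(h)$ lies in $H^0(X,D)$, and
\[
\overline{\Phi_e(h)}=\Psi_e(cug^q)=g\,\Psi_e(cu)=g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Write $\Delta=S+\Delta'$ and $B=S+B'$. Multiply both $\Delta'$ and $B'$ by $1-\varepsilon$ for a small rational $\varepsilon>0$. As $X$ is $\Q$-factorial and ampleness is an open condition, the hypotheses are preserved. The dlt pair $(X,\Delta)$ now has $\lfloor\Delta\rfloor=S$, so it is plt. By Proposition \ref{p-adj} and Theorem \ref{t-hara}, $(T,\Theta)$ is strongly $F$-regular. Thus Proposition \ref{p-lift} applies; in particular $T=S$. Fix $i>0$.

\medskip
\textbf{Step 1.} \emph{The map $R^i\pi_*\MO_X(L-nS)\to R^i\pi_*\MO_X(L)$ is surjective for all $n\geq0$.}

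Choose an admissible divisor $D_n\sim L-nS$, and put
\[
G_n=\lfloor D_n|_S\rfloor,\qquad\Gamma_n=\Theta+B'|_S-\{D_n|_S\}.
\]
By \eqref{e-frac} we have $0\leq\Gamma_n\leq\Theta+\Delta'|_S$, so $(S,\Gamma_n)$ is klt. The divisor
\[
G_n-(K_S+\Gamma_n)=(D_n-N-B')|_S\sim_\Q\big(L-(K_X+B)-nS\big)|_S
\]
is ample over $Y$ by (1) and (2). If $\pi(S)$ is a point, then $-(K_S+\Theta+\Delta'|_S)$ is ample by (3). In either case Theorem \ref{t-surf} gives $R^i\pi_*\MO_S(G_n)=0$. The claim follows by induction on $n$ from the exact sequences of Proposition \ref{p-lift}:
\[
0\to\MO_X(L-(n+1)S)\to\MO_X(L-nS)\to\MO_S(G_n)\to0.
\]

\medskip
\textbf{Step 2.} \emph{The stalk $M$ of $R^i\pi_*\MO_X(L)$ at a closed point $y\in\pi(S)$ is zero.}

The fibre $\pi^{-1}(y)$ is connected and meets $S$. If it were not set-theoretically contained in $S$, it would contain a curve that meets $S$ without lying in $S$. Such a curve has positive intersection with $S$, contradicting (1). So, if $\m$ is the ideal of $y$, there is $r>0$ such that $rS$ is Cartier and $\MO_X(-rS)\subset\m\MO_X$. Setting $\mathcal F=\MO_X(L)$, we get
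\[
\MO_X(L-jrS)=\MO_X(-rS)^j\cdot\mathcal F\subset\m^j\mathcal F\qquad\text{for all }j\geq1.
\]
By Step 1, the natural maps $M\to H^i(X,\mathcal F/\m^j\mathcal F)$ are therefore zero. By the theorem on formal functions \cite[Theorem III.11.1]{Hart77}, their inverse limit is the map from $M$ to its $\m$-adic completion. This map is injective because $M$ is a finitely generated $\MO_{Y,y}$-module. Hence $M=0$.

\medskip
The support of $R^i\pi_*\MO_X(L)$ is closed, and by Step 2 it is disjoint from $\pi(S)$.
\end{proof}

\begin{remark}\label{r-product}
Let $T$ be a klt del Pezzo surface with $H^0(T,\MO_T)=k$, and let $A$ be an ample Weil divisor on $T$. Apply Theorem \ref{t-main} to $T\times\mathbb A^1\to\mathbb A^1$, with $\Delta=B=S=T\times\{0\}$ and $L$ the pull-back of $K_T+A$. The conclusion is that $H^i(T,\MO_T(K_T+A))=0$ for $i>0$. So any proof of Theorem \ref{t-main} must quote or reprove this case of Theorem \ref{t-surf}(2), which fails for $p=5$ by \cite{ABL22}.
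\end{remark}

\section{Applications}\label{s-app}

Both statements in this section are known. We include them to show how they follow from Section \ref{s-kvv}.

\subsection{Log Fano contractions}

The following deduction is that of \cite{Ber20}, except that we omit its preliminary reduction to finitely many points of the base. Unlike Theorem \ref{t-main}, it relies on the threefold MMP, through the two results quoted in the proof.

\begin{cor}[{\cite[Theorem 1.2]{Ber20}}]
Assume $p>5$. Let $f\colon X\to Z$ be a projective contraction of normal quasi-projective varieties with $\dim X=3$ and $\dim Z\geq1$. If $(X,\Delta)$ is a klt pair and $-(K_X+\Delta)$ is nef and big over $Z$, then $\mathbf Rf_*\MO_X=\MO_Z$.
\end{cor}

\begin{proof}
Fix a closed point $z\in Z$. By \cite[Proposition 2.15]{GNT19} there are a projective contraction $g\colon V\to Z$ and a $\Q$-factorial plt threefold pair $(V,\Delta_V)$ with the following properties: $-(K_V+\Delta_V)$ is $g$-ample; $S=\lfloor\Delta_V\rfloor$ is a prime divisor equal to $g^{-1}(z)_{\mathrm{red}}$; $-S$ is $g$-nef; and $X$ and $V$ have a common projective resolution $W$ over $Z$. Theorem \ref{t-main} with $L=0$ and $B=\Delta_V$ gives $R^ig_*\MO_V=0$ near $z$ for $i>0$.

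Klt threefolds over $k$ have rational singularities by \cite[Corollary 1.3]{ABL22}. So $\mathbf Rf_*\MO_X$ and $\mathbf Rg_*\MO_V$ both agree with the derived push-forward of $\MO_W$ to $Z$. Thus $R^if_*\MO_X=0$ near every closed point for $i>0$.
\end{proof}

\subsection{Depth of divisorial sheaves}

The depth property from which \eqref{e-ses} is derived in \cite{HW19, BK23} now follows from that sequence.

\begin{cor}
Assume $p>5$. Let $(X,S)$ be a $\Q$-factorial plt threefold pair with $S$ prime. For every Weil divisor $D$, the sheaf $\MO_X(D)$ is Cohen--Macaulay along $S$.
\end{cor}

\begin{proof}
Let $x\in S$ be a closed point and let $t$ be a local equation at $x$ of a Cartier multiple $rS$. Near $x$ we have $\MO_X(D)/t\MO_X(D)=\MO_X(D)/\MO_X(D-rS)$. Proposition \ref{p-lift} applies by Proposition \ref{p-adj} and Theorem \ref{t-hara}. It shows that this quotient is an iterated extension of divisorial sheaves on the normal surface $S$, so it has depth two at $x$. Hence $\MO_X(D)$ has depth three at $x$.
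\end{proof}

\end{document}
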